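\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\indik}{\mathbf{1}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SP}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse problems for non-smooth beams]{Inverse spectral problems for Euler--Bernoulli beams with non-smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a cantilever beam whose density and reciprocal rigidity are merely positive and integrable is determined by its eigenvalues and the end data of its modes, and up to scaling by three spectra. For a class of beams with measure coefficients, we also describe all spectral data that occur, without prescribing any asymptotics. The beams are constructed as limits of chains of rigid rods.
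\end{abstract}

\maketitle

\section{Introduction}

Consider a beam of length $L$ with density $\rho$ and flexural rigidity $r$, free at its left end and clamped at its right end. Its vibrations are governed by
\begin{align*}
 (ru'')''=z\,\rho\,u,\qquad (ru'')(0)=(ru'')'(0)=0,\qquad u(L)=u'(L)=0.
\end{align*}
We call the beam \emph{classical} if $\rho$ and $1/r$ are integrable and almost everywhere positive. In order to pass to limits, we work in a larger class $\M$. A beam in $\M$ consists of a length $L\in(0,\infty)$, a measure $\omega$ on $[0,L)$, a finite measure $\nu$ on $(0,L)$ and a finite measure $\mu$ on $[0,\infty)$ such that
\begin{align*}
 w(x)=\int (s-x)_+^2\,d\nu(s)+\mu([0,\infty))(L-x)^2
\end{align*}
is positive on $[0,L)$ and the quantity
\begin{align}\label{eqnTrace}
 \int w\,d\omega+\sum_{t\in\supp(\mu)}t
\end{align}
is finite and non-zero. Its spectral problem, made precise in Section~\ref{secDir}, is
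\begin{align}\label{eqnBeam}
 u''=v\,\nu,\qquad v''=z\,u\,\omega
\end{align}
with the boundary conditions
\begin{align}\label{eqnBC}
 v(0)=v'(0)=0,\qquad u(L)=0,\qquad u'(L)=-v(L)\int\frac{d\mu(t)}{1-zt}.
\end{align}
Classical beams correspond to $d\omega=\rho\,dx$, $d\nu=dx/r$ and $\mu=0$. A non-zero $\mu$ describes a support which yields to rotation and may have inertia of its own. With $\omega'$ and $\nu'$ the densities of the absolutely continuous parts, we set
\begin{align*}
 \tau(x)=\int_0^x\bigl(\omega'(y)\nu'(y)\bigr)^{1/4}dy,\quad x\in[0,L],
\end{align*}
and call a beam \emph{non-degenerate} if $\tau$ is strictly increasing. All classical beams are non-degenerate. This article treats two inverse problems for the class $\M$.

In the first one, the \emph{spectral data} $(\lambda_n,\alpha_n,\beta_n)$ are given. They consist of the eigenvalues and the end data $\alpha_n=u_n(0)$, $\beta_n=-u_n'(0)$ of the normalized modes. Let $\F$ be the set of all functions
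\begin{align}\label{eqnF}
 f(z)=\int_{[0,\infty)}\frac{d\sigma(t)}{1+zt}
\end{align}
with a finite measure $\sigma$. Let $\SP$ be the set of all non-empty, finite or infinite sequences of positive triples with $\lambda_1<\lambda_2<\cdots$ such that
\begin{align}\label{eqnS}
 \sum_n\frac{1+\beta_n^2}{\lambda_n}<\infty\qquad\text{and}\qquad\frac{\alpha_n}{\beta_n}=f(\lambda_n)\quad\text{for all }n
\end{align}
with some $f\in\F$. We prove in Section~\ref{secISP} that $\SP$ is exactly the set of spectral data of beams in $\M$, and that a non-degenerate beam shares its spectral data with no other beam in $\M$.

For strings, Krein's theory \cite{kackrein} settles existence and uniqueness for arbitrary mass distributions. The inverse problem for the beam goes back to Barcilon \cite{bar76}, \cite{bar82} and McLaughlin \cite{mcl}. Gladwell solved it for finite chains of rods \cite{gla84}, where the data are constrained by the total positivity of a certain matrix. He showed that this condition is necessary for smooth beams as well, and sufficient for data which differ from those of a known beam in finitely many terms; see \cite{gla86} and \cite[Chapter~13]{glabook}. Beams with measure coefficients appear in \cite{besz}, where a discrete inverse problem is solved. Uniqueness theorems for higher order operators in normal form, now including distributional lower order coefficients, can be found in \cite{yurko}, \cite{bon21}, \cite{bon23}, \cite{gyb}; see \cite{bon26} for recent stability results. However, the reduction of a beam to normal form requires some differentiability of $\rho$ and $r$. To our knowledge, uniqueness has been open even for continuous positive coefficients, and existence has been open for data without prescribed asymptotics.

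Two limitations should be stated. Our description of the data concerns the whole class $\M$, and we give no criterion which singles out the classical beams. The measure $\mu$ cannot be omitted from this description, since by uniqueness the data of a non-degenerate beam with $\mu\neq0$ belong to no clamped beam. Moreover, in contrast to strings, uniqueness does not hold throughout $\M$. It may fail even if the rigidity is constant and every interval carries mass (Proposition~\ref{propEx}).

In the second problem, which is due to Barcilon, three spectra are given. We take the ones for which the left end is free, pinned and sliding. Section~\ref{secITS} characterizes these triples and shows that they determine a non-degenerate beam up to two scaling constants.

Our existence proof takes its strategy from Eckhardt's treatment of singular strings \cite{eck}: truncate the data, solve the discrete problem, and use trace formulas to extract a weak$^\ast$ limit. For beams, the part which collapses into the endpoint need not decouple, and it survives as the measure $\mu$. The uniqueness proof uses an entire function modeled on the one in de Branges' proof of his ordering theorem \cite{dB}. We combine it with the fact that, on the negative axis, all solutions with a free left end grow at the same exponential rate, however rough the coefficients are.

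All measures are non-negative Borel measures, and derivatives of solutions are taken left-continuous. We write $E_{ij}$ for the $4\times4$ matrix units and call polynomials of degree at most one \emph{linear}. A \emph{Stieltjes function} is one of the form $c+\int_{[0,\infty)}(\xi+z)^{-1}d\varrho(\xi)$ with $c\geq0$. These are precisely the analytic functions on $\C\backslash(-\infty,0]$ which are non-negative on $(0,\infty)$ and have non-positive imaginary part in the upper half-plane. For $h\not\equiv0$, the function $1/h$ is a Stieltjes function if and only if $h(z)/z$ is one; see \cite[Chapters~6 and~7]{ssv} for both facts. The class $\F$ consists of the Stieltjes functions with a finite limit at zero.

\section{Spectral theory for a non-smooth beam}\label{secDir}

Fix a beam in $\M$ and let $\Upsilon=\nu\otimes\delta_0+\delta_L\otimes\mu$. This is a finite, compactly supported measure on the plane, whose coordinates we denote by $s$ and $t$. For $g\in L^2(\Upsilon)$ and $x\in[0,L)$ we set
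\begin{align*}
 Kg(x)=\int(s-x)_+\,g\,d\Upsilon,\qquad D_xg=\begin{pmatrix}Kg(x)\\(Kg)'(x)\end{pmatrix}=\int_{\{s\geq x\}}\begin{pmatrix}s-x\\-1\end{pmatrix}g\,d\Upsilon.
\end{align*}
Then $K\colon L^2(\Upsilon)\to L^2(\omega)$ is a Hilbert--Schmidt operator, and
\begin{align*}
 R=K^\ast K+t
\end{align*}
is a non-negative operator in $L^2(\Upsilon)$ whose trace equals \eqref{eqnTrace}. With $u=Kg$ and $v(s)=z\int(s-x)_+u(x)\,d\omega(x)$, the equation $g=zRg$ says that $g=v$ on $\{s<L\}$ and $(1-zt)g=v(L)$ on $\{s=L\}$. This is the meaning we give to \eqref{eqnBeam} and \eqref{eqnBC}. The eigenvalues $\lambda_n$ of the beam are thus the reciprocals of the non-zero eigenvalues of $R$. We choose real eigenvectors $g_n$ with $\|g_n\|^2=\lambda_n$ and set
\begin{align*}
 u_n=Kg_n,\qquad\alpha_n=u_n(0)=\spr{g_n}{s},\qquad\beta_n=-u_n'(0)=\spr{g_n}{1}\geq0.
\end{align*}
If $\mu=0$, then this is the usual normalization $\int u_n^2\,d\omega=1$.

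In terms of $Y=(u,u',v,v')^\top$, the equations \eqref{eqnBeam} read
\begin{align}\label{eqnSys}
 dY=(E_{12}\,dx+E_{23}\,d\nu+E_{34}\,dx+zE_{41}\,d\omega)\,Y.
\end{align}
Let $T(z,I)$ be the transfer matrix across an interval $I=[x,x')$ with $x'<L$. We abbreviate $T(z,x)=T(z,[0,x))$ and denote its upper left $2\times2$ block by $C(z,x)$. Whenever $g-zRg$ vanishes on $\{s<x\}$, the functions $u$ and $v$ above solve \eqref{eqnBeam} on $[0,x)$ with $v(0)=v'(0)=0$, so that
\begin{align}\label{eqnDC}
 D_xg=C(z,x)D_0g.
\end{align}

\begin{lemma}\label{lemElem}
The entire matrix $T(\,\cdot\,,I)$ is a locally uniform limit of finite products of the elementary matrices
\begin{align*}
 1+cE_{12},\qquad1+cE_{23},\qquad1+cE_{34},\qquad1+czE_{41},\qquad c\geq0,
\end{align*}
in which the parameters of the four types add up to $|I|$, $\nu(I)$, $|I|$ and $\omega(I)$.
\end{lemma}

\begin{proof}
For finitely supported measures, $T$ is such a product. In general, iterating \eqref{eqnSys} expresses each Taylor coefficient as an integral against copies of $\omega$ and $\nu$. The integrand is a product of the gaps $(x_{i+1}-x_i)_+$ between consecutive points of $\bar I$. It is continuous, and a product of $n$ gaps is at most $(|I|/n)^n$. Hence $T$ depends continuously on the two measures with respect to weak convergence on $\bar I$. It remains to approximate them by finitely supported measures of the same total mass.
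\end{proof}

We can now derive the necessary conditions. For operators in normal form, the quotients $\alpha_n/\beta_n$ are related to a Weyl function in \cite{bon23}.

\begin{theorem}\label{thmDir}
All eigenvalues are simple and the spectral data belong to $\SP$. The function $f$ in \eqref{eqnS} can be chosen such that $f(0)\leq L$.
\end{theorem}

\begin{proof}
Let $0<\arg z<\pi$ and consider the row vectors $\ell$ with non-zero entries whose arguments can be chosen such that
\begin{align*}
 \arg\ell_4\leq\arg\ell_3\leq\arg\ell_2\leq\arg\ell_1\leq\arg\ell_4+\arg z.
\end{align*}
Right multiplication by an elementary matrix adds $c\ell_j$ to $\ell_{j+1}$ or $cz\ell_4$ to $\ell_1$, and thus preserves this set. We apply this to $\ell=(1,\varepsilon,\varepsilon,\varepsilon)$, let $\varepsilon\to0$, and use Lemma~\ref{lemElem} and Hurwitz's theorem. It follows that $T_{11}(\,\cdot\,,x)$ has no non-real zeros and that $f_x=T_{12}(\,\cdot\,,x)/T_{11}(\,\cdot\,,x)$ has non-positive imaginary part in the upper half-plane. For $z\geq0$ we have $T_{11}\geq1$ and $T_{12}\geq0$. Hence $f_x\in\F$ with $f_x(0)=x$. Along some sequence $x\to L$, the measures in \eqref{eqnF} converge vaguely. Then $f_x$ converges on $(0,\infty)$ to some $f\in\F$ with $f(0)\leq L$.

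If $g=\lambda Rg$ and $u=Kg$, then \eqref{eqnDC} gives
\begin{align*}
 u(0)+f_x(\lambda)u'(0)=u(x)\,T_{11}(\lambda,x)^{-1}.
\end{align*}
The right-hand side tends to zero as $x\to L$, so that $u(0)=-f(\lambda)u'(0)$. Suppose that $u'(0)=0$. Then $u$ vanishes identically and $g=\lambda tg$ is supported in a single point. Since $\spr{g}{1}=-u'(0)=0$, we get $g=0$. Thus the eigenvalues are simple, $\beta_n>0$ and $\alpha_n=f(\lambda_n)\beta_n$.

As $R$ preserves positivity, the variational principle shows that $g_1\geq0$. Therefore $\alpha_1>0$, so that $f\not\equiv0$ and all $\alpha_n$ are positive. Finally, $\sum_n\lambda_n^{-1}=\tr\,R$, and $\sum_n\beta_n^2/\lambda_n\leq\Upsilon(\R^2)$ by Bessel's inequality.
\end{proof}

Consequently, the spectral data can be read off from the \emph{Weyl matrix}
\begin{align}\label{eqnWeyl}
 M(z)=D_0(1-zR)^{-1}D_0^\ast=M_\infty+\sum_n\frac{1}{\lambda_n-z}\begin{pmatrix}\alpha_n^2&-\alpha_n\beta_n\\-\alpha_n\beta_n&\beta_n^2\end{pmatrix}.
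\end{align}
Here $M_\infty=\lim_{z\to-\infty}M(z)\geq0$ is the contribution of the kernel of $R$.

\begin{lemma}\label{lemND}
If the beam is non-degenerate, then it has infinitely many eigenvalues, $M_\infty=0$, and no function $f$ in \eqref{eqnS} is rational.
\end{lemma}

\begin{proof}
Both $\omega$ and $\nu$ charge every interval. Suppose that $p(s)+Rg=0$ holds $\nu$-almost everywhere with a linear $p$. By continuity, $p(s)+\int(s-x)_+Kg(x)\,d\omega(x)$ vanishes on $(0,L)$. Two differentiations give $Kg=0$, and two more show that $g=0$ holds $\nu$-almost everywhere.

If $Rg=0$, then in addition $tg=0$. So $g$ is supported in the point $(L,0)$, and $Kg=0$ forces $g=0$. Thus $R$ is injective, which proves the first two claims. If $f$ were rational, then clearing denominators in \eqref{eqnS} would yield linear $p_0,\dots,p_d$ with $p_d\neq0$ such that $\sum_jR^jp_j(s)$ is orthogonal to all $g_n$, and hence zero. Applying the first observation $d$ times gives the contradiction $p_d=0$.
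\end{proof}

The next estimate replaces the WKB asymptotics, which are not available here.

\begin{proposition}\label{propGrowth}
For each $x\in[0,L)$, the entries of $T(\,\cdot\,,x)$ have order at most $1/4$. The matrix $C(z,x)$ is invertible for $z\leq0$, and as $k\to\infty$ we have
\begin{align*}
 \|C(-4k^4,x)\|\leq\E^{(\tau(x)+o(1))k},\qquad\|C(-4k^4,x)^{-1}\|\leq\E^{(-\tau(x)+o(1))k}.
\end{align*}
\end{proposition}

\begin{proof}
Divide $[0,x)$ into $n$ half-open intervals of equal length. If $\omega$ or $\nu$ vanishes on such an interval $I$, then $T(\,\cdot\,,I)$ is a polynomial and we set $\kappa_n=\varepsilon_n=0$ on $I$. Otherwise, let $\omega_I=\omega(I)/|I|$ and $\nu_I=\nu(I)/|I|$, and define on $I$
\begin{align*}
 \kappa_n=(\omega_I\nu_I)^{1/4},\qquad\varepsilon_n=\frac{|\omega/\omega_I-dx|(I)+|\nu/\nu_I-dx|(I)}{|I|}\leq4.
\end{align*}
With $\zeta=\kappa_nz^{1/4}$ (the principal root), the vector $Z=\mathrm{diag}(1,\zeta^{-1},\nu_I\zeta^{-2},\nu_I\zeta^{-3})Y$ satisfies
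\begin{align*}
 dZ=\zeta\bigl(J\,dx+E_{23}(d\nu/\nu_I-dx)+E_{41}(d\omega/\omega_I-dx)\bigr)Z
\end{align*}
on $I$, where $J=E_{12}+E_{23}+E_{34}+E_{41}$. Since $J$ is unitary with $J^4=1$, we have $\|\E^{y\zeta J}\|\leq\E^{y\re\,\zeta}$ for $y\geq0$. Applying Gronwall's inequality on each interval, we obtain for $|z|\geq2$
\begin{align*}
 \log\|T(z,x)\|\leq\re\,z^{1/4}\int_0^x\kappa_n\,dy+|z|^{1/4}\int_0^x\kappa_n\varepsilon_n\,dy+c_n\log|z|.
\end{align*}
This bounds the order. By Lebesgue's differentiation theorem, $\kappa_n\to\tau'$ almost everywhere, and $\varepsilon_n\to0$ almost everywhere on $\{\tau'>0\}$. Moreover, the $\kappa_n$ are bounded in $L^2(0,x)$ by the Cauchy--Schwarz inequality. Hence the two integrals tend to $\tau(x)$ and to zero as $n\to\infty$, which proves the first estimate.

Since $\|C^{-1}\|=\|C\|/|\det C|$, it remains to bound $\det C$ from below. Let $z=-q$ with $q\geq0$, and let $y_{ij}$ be the minor of $T(z,\cdot\,)$ formed from the rows $i<j$ and the first two columns, so that $y_{12}=\det C$. Almost everywhere we have
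\begin{align}\label{eqnMinors}
\begin{aligned}
 y_{12}'&=\nu'y_{13},&y_{13}'&=y_{14}+y_{23},&y_{14}'&=y_{23}'=y_{24},\\
 y_{34}'&=q\omega'y_{13},&y_{24}'&=\nu'y_{34}+q\omega'y_{12}.
\end{aligned}
\end{align}
The second compound of each elementary matrix equals the identity plus a matrix with non-negative entries. By Lemma~\ref{lemElem}, all $y_{ij}$ are therefore non-negative and non-decreasing, and $y_{12}\geq1$. This suffices if $\tau(x)=0$.

Now let $q=4k^4\geq1$. If both measures charge $I$, then the same lemma shows that the second compound of $T(-q,I)$ dominates $1+cA$ entrywise. Here $c>0$ is independent of $q$, and $A$ is the adjacency matrix of the system \eqref{eqnMinors}, which is irreducible. An interval on which $\tau$ is not constant splits into five intervals of this kind. For such an interval, all entries of the second compound thus have a positive lower bound independent of $q$.

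Choose $x_0$, $x_1$ with $0<\tau(x_0)<\tau(x_1)<\tau(x)$, and consider on $[x_0,x_1]$ the non-decreasing function
\begin{align*}
 \Phi=\tfrac12\log(y_{12}y_{34}y_{14}y_{23})+\log(y_{13}y_{24}).
\end{align*}
The preceding paragraph gives $\Phi(x_0)\geq-c$ and $4\log y_{12}(x)\geq\Phi(x_1)-c$ with some $c$ independent of $q$. By \eqref{eqnMinors},
\begin{align*}
 \Phi'=\frac{y_{13}(\nu'y_{34}+q\omega'y_{12})}{2y_{12}y_{34}}+\frac{y_{24}(y_{14}+y_{23})}{2y_{14}y_{23}}+\frac{y_{14}+y_{23}}{y_{13}}+\frac{\nu'y_{34}+q\omega'y_{12}}{y_{24}}.
\end{align*}
The product of the four summands is at least $4q\omega'\nu'$. Hence $\Phi'\geq8k\tau'$ by the inequality of arithmetic and geometric means, and
\begin{align*}
 \log\det C(-4k^4,x)\geq2k\bigl(\tau(x_1)-\tau(x_0)\bigr)-c/2.
\end{align*}
Since $\tau(x_1)-\tau(x_0)$ can be arbitrarily close to $\tau(x)$, the second estimate follows.
\end{proof}

\section{Limits of beams and their spectral data}\label{secCont}

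Let $\bar\nu=\nu+\mu([0,\infty))\delta_L$ denote the first marginal of $\Upsilon$. For a sequence of beams, whose quantities carry a subscript $j$, we say that \emph{the coefficients converge} to those of a given beam if $\bar\nu_j\to\bar\nu$ weakly on $[0,\infty)$ and $\omega_j\to\omega$ vaguely on $[0,L)$. Compactness comes from the identity $\bar\nu([0,L])=M_{22}(0)$ and the trace formula.

\begin{proposition}\label{propComp}
Let $M$ be given by the right-hand side of \eqref{eqnWeyl} with data from $\SP$ and $M_\infty=0$. Consider beams in $\M$ for which $L_j$ and $\tr\,R_j$ are bounded and all Taylor coefficients of $M_j$ at zero converge to those of $M$. Then along a subsequence, the coefficients converge to those of a beam in $\M$ with Weyl matrix $M$ and length $L\leq\limsup L_j$.
\end{proposition}

\begin{proof}
We pass to subsequences without mention, and let $c$ be a bound for the traces. The measures $\bar\nu_j$ converge weakly to some $\bar\nu$ with $\int s^2d\bar\nu=M_{11}(0)>0$. Let $L>0$ be the maximum of its support. The functions $w_j(x)=\int(s-x)_+^2d\bar\nu_j(s)$ converge uniformly to the corresponding function $w$, which is positive on $[0,L)$. Since $\int w_j\,d\omega_j\leq c$, the measures $\omega_j$ converge vaguely on $[0,L)$ to some $\omega$ with $\int w\,d\omega\leq c$. By dominated convergence, $\omega([0,a))w(a)\to0$ as $a\to L$. Hence there are $a_j<\min(L,L_j)$ which tend to $L$ so slowly that
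\begin{align}\label{eqnSlow}
 \omega_j([0,a_j))\,w_j(a_j)\to0,\qquad\int_{[0,a_j)}w_j\,d\omega_j\to\int w\,d\omega.
\end{align}

We first absorb the part beyond $a_j$ into the support of the beam. Write
\begin{align*}
 R_j=K_j^\ast\indik_{[0,a_j)}K_j+B_j.
\end{align*}
The operator $B_j$ is non-negative, has trace at most $c$, and annihilates all functions supported in $\{s<a_j\}$. Let $\hat K_j$ be the operator with kernel $(\min(s,a_j)-x)_+$. Then
\begin{align*}
 \|\indik_{[0,a_j)}K_j-\hat K_j\|^2\leq\omega_j([0,a_j))\,w_j(a_j),\qquad\|s-\min(s,a_j)\|_{L^2(\Upsilon_j)}^2=w_j(a_j),
\end{align*}
and both quantities tend to zero. Up to signs, the Taylor coefficients of $M_j$ are the moments $\spr{R_j^pe}{e'}$ with $e,e'\in\{1,s\}$. Their limits therefore do not change if we replace $R_j$ by $\hat K_j^\ast\hat K_j+B_j$ and $s$ by $\min(s,a_j)$.

Consider the sum of the space of functions supported in $\{s<a_j\}$ and the cyclic subspace of $B_j$ generated by $\indik_{\{s\geq a_j\}}$. It contains $1$ and $\min(s,a_j)$ and is invariant under the new operator. Let $\hat\mu_j$ be the spectral measure of $B_j$ for the vector $\indik_{\{s\geq a_j\}}$. By the spectral theorem, the new moments are those of the quadruple formed by $a_j$, the restrictions of $\omega_j$ and $\nu_j$ to $[0,a_j)$, and $\hat\mu_j$.

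The corresponding measures $\hat\Upsilon_j$ are supported in a fixed compact set and converge weakly to some $\Upsilon$. This limit has the first marginal $\bar\nu$ and is carried by $\{t=0\}\cup\{s=L\}$. Hence $\Upsilon=\nu\otimes\delta_0+\delta_L\otimes\mu$, where $\nu$ is the restriction of $\bar\nu$ to $[0,L)$. Any finitely many points of $\supp(\mu)\backslash\{0\}$ are limits of distinct eigenvalues of $B_j$, so their sum is at most $c$. Thus $(L,\omega,\nu,\mu)$ defines a trace class operator $R$ as before.

To see that the moments converge to those of $R$, take a continuous $\chi\colon[0,L)\to[0,1]$ with compact support and replace the mass distributions by $\chi\omega_j$ and $\chi\omega$. The kernels $\int(s-x)_+(s'-x)_+\chi(x)\,d\omega_j(x)$ converge locally uniformly. So each modified moment is a finite sum of integrals of uniformly convergent continuous functions against powers of $\hat\Upsilon_j$, and it converges to the modified moment of $R$. By \eqref{eqnSlow}, the modification changes the operators by at most $\int(1-\chi)w\,d\omega+o(1)$ in norm. As this integral can be made arbitrarily small, we obtain $D_0(1-zR)^{-1}D_0^\ast=M(z)$.

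In particular, $R\neq0$. Since $M(z)\to0$ as $z\to-\infty$, the function $1$ is orthogonal to the kernel of $R$, which contains $\indik_{\{s=0\}}$. Hence $\nu(\{0\})=0$, and the limit belongs to $\M$.
\end{proof}

\section{The inverse problem from the spectral data}\label{secISP}

A \emph{chain of $N$ rods} is a beam of the form
\begin{align*}
 \omega=\sum_{i=1}^Nm_i\delta_{x_i},\qquad\Upsilon=\sum_{i=1}^N\nu_i\delta_{(x_{i+1},0)},\qquad0=x_1<\dots<x_{N+1}=L,
\end{align*}
with positive weights. The following lemma is a version of Gladwell's theorem \cite{gla84}. We include a proof, since we need it in terms of $f$ and with a bound on the length.

\begin{lemma}\label{lemChain}
Suppose that $N$ triples belong to $\SP$ and that the function $f$ in \eqref{eqnS} is not rational. Then they are the spectral data of a chain of $N$ rods with $L\leq f(0)$ and $M_\infty=0$.
\end{lemma}

\begin{proof}
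Let $\phi_1,\phi_2,\dots$ be the functions $f,1,zf,z,z^2f,z^2,\dots$. We claim that
\begin{align}\label{eqnDet}
 \det\bigl(\phi_{a+i-1}(z_j)\bigr)_{i,j=1}^n>0,\qquad a\geq1,\quad0<z_1<\dots<z_n.
\end{align}
After division by $\phi_a$, the functions become $1,h,z,zh,z^2,\dots$ with $h=1/f$ or $h=zf$. In both cases $h(z)/z$ is a non-rational Stieltjes function, and we prove the claim for all such $h$ by induction on $n$. With $y=z-z_1$ and $h_0=h-h(z_1)$, row operations lead to the functions $1,h_0,y,yh_0,y^2,\dots$, of which all but the first vanish at $z_1$. The integral representation of $h(z)/z$ shows that $h_0/y$ is a non-rational Stieltjes function. We expand along the first column and divide by $h_0$, which is positive at $z_2,\dots,z_n$. This leaves the functions $1,\hat h,y,y\hat h,\dots$ with $\hat h=y/h_0$. After row operations which turn $y$ back into $z$, the induction hypothesis applies.

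Set $[\phi,\psi]=\sum_n\beta_n^2\phi(\lambda_n)\psi(\lambda_n)$. By \eqref{eqnDet} and the Cauchy--Binet formula, the determinants $\Delta_i^a=\det([\phi_{a+p-1},\phi_q])_{p,q=1}^i$ are positive for $0\leq i\leq N$. For $1\leq i\leq N+1$ there is thus a unique function
\begin{align*}
 X_i^a\in\phi_a+\mathrm{span}\{\phi_{a+1},\dots,\phi_{a+i-1}\}
\end{align*}
which is orthogonal to $\phi_1,\dots,\phi_{i-1}$. The function $X_{N+1}^a$ vanishes at all $\lambda_n$. For $i\leq N$ we have $[X_i^a,\phi_i]=(-1)^{i-1}\Delta_i^a/\Delta_{i-1}^{a+1}$, and therefore
\begin{align*}
 X_{i+1}^a=X_i^a-c_i^aX_i^{a+1},\qquad c_i^a=\frac{[X_i^a,\phi_i]}{[X_i^{a+1},\phi_i]}>0.
\end{align*}
Put $x_1=0$, $x_{i+1}=x_i+c_i^1$ and $Z_i=X_i^2-X_{i+1}^2$, which is a positive multiple of $X_i^3$. At the points $\lambda_n$ we then have
\begin{align}\label{eqnSum}
 X_i^2=\sum_{j=i}^NZ_j,\qquad X_i^1=\sum_{j=i}^N(x_{j+1}-x_i)Z_j.
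\end{align}
The functions $X_1^1,\dots,X_N^1$ are mutually orthogonal. So are the functions $Z_i/\sqrt z$, because $Z_i/z$ lies in the span of $\phi_1,\dots,\phi_i$. Define the chain by $m_i=[X_i^1,X_i^1]^{-1}$ and $\nu_i=[Z_i,Z_i/z]$. Then the square matrices with entries $\sqrt{m_i}\,\beta_nX_i^1(\lambda_n)$ and $\beta_nZ_i(\lambda_n)/\sqrt{\nu_i\lambda_n}$ are orthogonal.

It follows that the functions $g_n(x_{i+1},0)=\beta_nZ_i(\lambda_n)/\nu_i$ form an orthogonal basis of $L^2(\Upsilon)$ with $\|g_n\|^2=\lambda_n$. By \eqref{eqnSum}, $Kg_n(x_i)=\beta_nX_i^1(\lambda_n)$, and these functions are orthonormal in $L^2(\omega)$. Hence $g_n=\lambda_nRg_n$. Taking $i=1$ in \eqref{eqnSum} shows that the end data are $\alpha_n$ and $\beta_n$.

Finally, $X_i^2(0)=1$ gives $X_{N+1}^1(0)=f(0)-L$. The determinant of $\phi_1,\dots,\phi_{N+1}$ at $z,\lambda_1,\dots,\lambda_N$ equals $X_{N+1}^1(z)$ times the determinant of $\phi_2,\dots,\phi_{N+1}$ at $\lambda_1,\dots,\lambda_N$. By \eqref{eqnDet}, $X_{N+1}^1$ is positive on $(0,\lambda_1)$, so that $L\leq f(0)$.
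\end{proof}

\begin{theorem}\label{thmExist}
A sequence of triples is the spectral data of a beam in $\M$ if and only if it belongs to $\SP$. For every $f$ as in \eqref{eqnS}, the beam can be chosen with $L\leq f(0)$ and $M_\infty=0$.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{thmDir}. For the converse, let $f_j(z)=f(z)+\frac1j\int_0^1\frac{dt}{1+zt}$, which is not rational. Apply Lemma~\ref{lemChain} to the triples $(\lambda_n,f_j(\lambda_n)\beta_n,\beta_n)$ with $n\leq j$. The resulting chains satisfy $L_j\leq f(0)+1/j$ and $\tr\,R_j\leq\sum_n\lambda_n^{-1}$. The Taylor coefficients of their Weyl matrices converge by \eqref{eqnWeyl} and dominated convergence. Now Proposition~\ref{propComp} provides the beam.
\end{proof}

We turn to uniqueness. Consider two beams in $\M$ with the same spectral data, and mark the quantities of the second one with a tilde. Let $U\colon L^2(\tilde\Upsilon)\to L^2(\Upsilon)$ be the partial isometry which maps $\tilde g_n$ to $g_n$ and vanishes on the kernel of $\tilde R$. Note that $\tilde R=U^\ast RU$.

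\begin{lemma}\label{lemOrder}
Let $x\in[0,L)$ and $\tilde x\in[0,\tilde L)$ satisfy $\tilde\tau(\tilde x)<\tau(x)$. Then for all real linear functions $p$ and $q$ of the variable $s$ we have
\begin{align}\label{eqnOrder}
 \spr{U(p\indik_{\{s\geq\tilde x\}})}{q\indik_{\{s\geq x\}}}=\int_{\{s\geq x\}}pq\,d\Upsilon,
\end{align}
and in particular
\begin{align}\label{eqnIneq}
 \int_{\{s\geq x\}}p^2\,d\Upsilon\leq\int_{\{s\geq\tilde x\}}p^2\,d\tilde\Upsilon.
\end{align}
\end{lemma}

\begin{proof}
Consider the $2\times2$ matrix function
\begin{align*}
 F(z)=\tilde C(z,\tilde x)D_0(1-zR)^{-1}D_x^\ast-\tilde D_{\tilde x}U^\ast(1-zR)^{-1}D_x^\ast.
\end{align*}
Since $D_0g_n=\tilde D_0\tilde g_n$, equation \eqref{eqnDC} gives $\tilde C(\lambda_n,\tilde x)D_0g_n=\tilde D_{\tilde x}U^\ast g_n$. Hence all residues cancel and $F$ is entire. Moreover, $\|(1-zR)^{-1}\|\leq|z|/|\im\,z|$. Averaging the subharmonic function $\log\|F\|$ over unit discs and using Proposition~\ref{propGrowth}, we see that $F$ has order at most $1/4$.

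Let $z=-4k^4\to-\infty$. The second term of $F$ tends to zero, because $U^\ast$ vanishes on the kernel of $R$. The functions in the range of $D_x^\ast$ vanish on $\{s<x\}$, so by \eqref{eqnDC} the first term equals
\begin{align*}
 \tilde C(z,\tilde x)\,C(z,x)^{-1}D_x(1-zR)^{-1}D_x^\ast.
\end{align*}
By Proposition~\ref{propGrowth}, its norm is at most $\E^{(\tilde\tau(\tilde x)-\tau(x)+o(1))k}$, which tends to zero too. An entire function of order less than $1/2$ which is bounded on a ray is constant, by the Phragm\'en--Lindel\"of principle. Thus $F$ vanishes identically.

The components of $\tilde C(0,\tilde x)D_0g$ are $\spr{g}{s-\tilde x}$ and $-\spr{g}{1}$. Hence $F(0)=0$ is just \eqref{eqnOrder} for $p\in\{s-\tilde x,1\}$ and $q\in\{s-x,1\}$, and the general case follows by linearity. Taking $q=p$ and using $\|U\|\leq1$ gives \eqref{eqnIneq}.
\end{proof}

\begin{theorem}\label{thmUnique}
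A non-degenerate beam is the only beam in $\M$ with its spectral data.
\end{theorem}

\begin{proof}
Let the first of our two beams be non-degenerate. We begin with two steps which do not use this assumption and are thus symmetric in the beams.

Suppose that $\tilde\tau(\tilde L)<\tau(x)<\tau(L)$ for some $x$. Take $p=s-\tilde L$ in \eqref{eqnIneq} and let $\tilde x\to\tilde L$. The right-hand side tends to zero. The left-hand side is positive, since $\nu$ has a non-trivial absolutely continuous part on $[x,L)$. This contradiction shows that $\tau(L)$ and $\tilde\tau(\tilde L)$ have a common value $\vartheta_\ast$, possibly infinite.

For $0<\vartheta'<\vartheta<\vartheta_\ast$, apply \eqref{eqnIneq} to the smallest points with $\tau(x)=\vartheta$ and $\tilde\tau(\tilde x)=\vartheta'$, and let $\vartheta'\uparrow\vartheta$. By symmetry we obtain
\begin{align*}
 \int_{\{\tau(s)\geq\vartheta\}}p^2\,d\Upsilon=\int_{\{\tilde\tau(s)\geq\vartheta\}}p^2\,d\tilde\Upsilon.
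\end{align*}
So for $i=0,1,2$, the image of $s^id\Upsilon$ under $\tau(s)$ and the image of $s^id\tilde\Upsilon$ under $\tilde\tau(s)$ agree on $(0,\vartheta_\ast]$.

By non-degeneracy, $\tau$ has a bounded continuous inverse $\xi$. Expanding the square, we get
\begin{align*}
 \int_{\{\tilde\tau(s)>0\}}\bigl(s-\xi(\tilde\tau(s))\bigr)^2d\tilde\Upsilon=\int\bigl(s-\xi(\tau(s))\bigr)^2d\Upsilon=0.
\end{align*}
Thus $s=\xi(\tilde\tau(s))$ holds $\tilde\Upsilon$-almost everywhere on $\{\tilde\tau(s)>0\}$. Together with the case $i=0$, this shows that the restriction of $\tilde\Upsilon$ to this set has the first marginal $\bar\nu$. The support of $\bar\nu$ is $[0,L]$, so $\tilde\tau$ is positive on all of $(0,\tilde L]$, and $\bar\nu$ is the first marginal of $\tilde\Upsilon$ itself. We conclude that $\tilde L=L$, that $\tilde\nu=\nu$, and that $\tilde\mu$ and $\mu$ have the same total mass. Moreover, $\tilde\tau=\tau$ holds on a dense set and hence everywhere.

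Now \eqref{eqnOrder} and its counterpart with the beams interchanged give
\begin{align*}
 \spr{U\indik_{\{s\geq\tilde x\}}}{\indik_{\{s\geq x\}}}=\spr{\indik_{\{s\geq\tilde x\}}}{\indik_{\{s\geq x\}}}
\end{align*}
for distinct $x,\tilde x\in(0,L)$, and by left-continuity also for $x=\tilde x$. Differences of these indicator functions span a dense subspace of $L^2(\nu)$. As $\|U\|\leq1$, it follows that $Ug=g$, and hence $\spr{\tilde Rg}{g}=\spr{Rg}{g}$, for all $g\in L^2(\nu)$. The continuous kernel $\int(s-x)_+(s'-x)_+d\omega(x)$ on $(0,L)^2$ is therefore the same for both beams. Its diagonal, extended by zero to negative $s$, has the third derivative $2\omega$. Thus $\tilde\omega=\omega$.

Finally, for $i\geq1$ the number $\spr{(K^\ast K+t)^i1}{1}=\sum_n\beta_n^2\lambda_n^{-i-1}$ is the same for both beams. Expanding the power gives $\int t^id\mu$ plus terms which depend only on $L$, $\omega$, $\nu$ and the moments of $\mu$ of order less than $i$. By induction, the compactly supported measures $\tilde\mu$ and $\mu$ have the same moments and hence coincide.
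\end{proof}

The chain in Lemma~\ref{lemChain} is built from the given triples alone. So we also obtain a convergent reconstruction procedure.

\begin{corollary}
The first $j$ triples of the spectral data of a non-degenerate beam are the spectral data of the chain of $j$ rods from Lemma~\ref{lemChain}. As $j\to\infty$, the lengths and the coefficients of these chains converge to those of the beam.
\end{corollary}

\begin{proof}
By Theorem~\ref{thmDir} and Lemma~\ref{lemND}, the chains exist and $L_j\leq L$. By Proposition~\ref{propComp} and Theorem~\ref{thmUnique}, every subsequence has a further one along which the coefficients converge to those of the given beam. This also implies $\liminf L_j\geq L$.
\end{proof}

Non-degeneracy cannot be replaced by the assumption that both measures charge every interval.

\begin{proposition}\label{propEx}
There is a finite measure $\omega$ with support $[0,1]$ such that the beam with $L=1$, $d\nu=dx$ and $\mu=0$ has the same spectral data as a shorter beam.
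\end{proposition}

\begin{proof}
Choose distinct points $x_n$, dense in $(0,1)$, such that $x_n$ is smaller than $y_{n-1}=\min\{1,x_1,\dots,x_{n-1}\}$ precisely for odd $n$. Let $\omega_n=\sum_{i\leq n}m_i\delta_{x_i}$. The corresponding operator $R$ has rank $n$, and its range is spanned by the functions $(s-x_i)_+$.

Let $m_n\to0$ with the other masses fixed. Then the first $n-1$ triples tend to those of $\omega_{n-1}$, and $\lambda_n\to\infty$. We claim that $\alpha_n/\beta_n$ has a limit $c_n$ which depends only on the points $x_i$.

For odd $n$, we use that $g_n/\|g_n\|$ tends, up to sign, to a unit vector $g$ in the range of $R$ which is orthogonal to $(s-x_i)_+$ for all $i<n$. With the proper sign, $u=Kg$ is linear on $[0,x_n]$, positive at $x_n$, strictly convex on $[x_n,y_{n-1}]$ and zero at $y_{n-1}$. Hence $c_n=-u(0)/u'(0)\in(x_n,y_{n-1})$.

For even $n$, we use that $\alpha_n/\beta_n=f_n(\lambda_n)$, where $f_n$ is the quotient $T_{12}/T_{11}$ for $\omega_n$ at $x=1$. This function decreases to $y_n$ on $(0,\infty)$, since $T_{11}$ has degree $n$ and $T_{12}-y_nT_{11}$ has smaller degree. As $f_n\to f_{n-1}$ pointwise and $y_n=y_{n-1}$, we get $c_n=y_n$. Altogether, $1>c_1>c_2>\cdots$.

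Fix $\ell\in(c_1,1)$. We construct masses $m_n\leq2^{-n}$ and measures $\sigma_n$ with infinite support, total mass less than $\ell$ and $\sigma_n(\{0\})>c_{n+1}$, whose transforms \eqref{eqnF} satisfy \eqref{eqnS} for the data of $\omega_n$. For $n=0$ there is no interpolation condition. Given $\sigma_{n-1}$, move the mass $\sigma_{n-1}(\{0\})-c_n$ from zero to the point $\lambda_n^{-1/2}$. The $n$ interpolation conditions then hold up to errors which vanish as $m_n\to0$. We remove these errors by adding a linear combination of $\delta_0$ and the measures $(1+\lambda_it)^{-1}\indik_{\{t>0\}}\sigma_{n-1}$ with $i<n$. The matrix of this linear system tends to a block triangular one, whose diagonal blocks are $1$ and an invertible Gram matrix. The coefficients thus tend to zero, and for small $m_n$ we obtain a measure $\sigma_n$ as required.

Let $\omega=\sum_nm_n\delta_{x_n}$. The operators $R$ converge in norm and the eigenvalues are simple, so the data of $\omega_n$ converge termwise to those of $\omega$. A vague limit point of the $\sigma_n$ yields a function $f$ for these data with $f(0)\leq\ell$. It remains to apply Theorem~\ref{thmExist}.
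\end{proof}

\section{The inverse problem from three spectra}\label{secITS}

The left end is \emph{pinned} if $u(0)=v(0)=0$ and \emph{sliding} if $u'(0)=v'(0)=0$. Accordingly, $z$ is an eigenvalue for one of these conditions if there is a non-zero $g\perp e$ such that $g-zRg$ is a multiple of $e$, where $e=s$ or $e=1$, respectively. This cannot happen for $z=\lambda_n$, because $\spr{g_n}{e}\neq0$. Hence the pinned eigenvalues $\pi_n$ are the zeros of $M_{11}$, and the sliding eigenvalues $\eta_n$ are the zeros of $M_{22}$.

We recall Krein's theorem on meromorphic Herglotz--Nevanlinna functions \cite[Lecture~27]{levin} in the form we need. Let $0<\lambda_1<\lambda_2<\cdots$ tend to infinity. Then the convergent series $c+\sum_na_n/(\lambda_n-z)$ with $c\geq0$ and $a_n>0$ are precisely the products
\begin{align}\label{eqnKrein}
 b\prod_n\frac{1-z/\pi_n}{1-z/\lambda_n},\qquad b>0,\quad\lambda_n<\pi_n<\lambda_{n+1},
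\end{align}
and one has $c=b\prod_n\lambda_n/\pi_n$. Let $\T$ be the set of all triples of infinite positive sequences with $\pi_n,\eta_n\in(\lambda_n,\lambda_{n+1})$ and
\begin{align*}
 \sum_n\frac{1}{\lambda_n}<\infty,\qquad\prod_n\frac{\lambda_n}{\pi_n}=\prod_n\frac{\lambda_n}{\eta_n}=0.
\end{align*}
By \eqref{eqnWeyl}, the three spectra of a beam lie in $\T$ if and only if it has infinitely many eigenvalues and $M_\infty=0$. By Lemma~\ref{lemND}, this covers all non-degenerate beams.

The three spectra are invariant under a two-parameter group of \emph{scalings}. Given $p,q>0$, stretch the beam by the factor $p$, transporting the measures $\omega$ and $\nu$. Then multiply $\nu$ and $\mu$ by $q$, and $\omega$ by $(p^2q)^{-1}$. This replaces $R$ by a unitarily equivalent operator and multiplies $M_{11}$ by $p^2q$ and $M_{22}$ by $q$.

\begin{theorem}\label{thmThree}
A triple in $\T$ consists of the three spectra of a beam in $\M$ if and only if there is an $f\in\F$ such that
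\begin{align}\label{eqnThree}
 f(\lambda_n)^2=\prod_k\frac{1-\lambda_n/\pi_k}{1-\lambda_n/\eta_k}\quad\text{for all }n.
\end{align}
If one such beam is non-degenerate, then all others arise from it by scaling.
\end{theorem}

\begin{proof}
By \eqref{eqnKrein}, there are unique positive numbers $\alpha_n$ and $\beta_n$ with
\begin{align*}
 \prod_n\frac{1-z/\pi_n}{1-z/\lambda_n}=\sum_n\frac{\alpha_n^2}{\lambda_n-z},\qquad\prod_n\frac{1-z/\eta_n}{1-z/\lambda_n}=\sum_n\frac{\beta_n^2}{\lambda_n-z}.
\end{align*}
Here $\sum_n\beta_n^2/\lambda_n=1$, and $\alpha_n^2/\beta_n^2$ equals the product in \eqref{eqnThree}. Any beam with the given spectra can be scaled such that $M_{11}(0)=M_{22}(0)=1$, and it then has the spectral data $(\lambda_n,\alpha_n,\beta_n)$. Hence necessity follows from Theorem~\ref{thmDir} and uniqueness from Theorem~\ref{thmUnique}. Conversely, \eqref{eqnThree} implies that these data belong to $\SP$. Theorem~\ref{thmExist} then yields a beam for which $M_{11}$ and $M_{22}$ are the two products above.
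\end{proof}

Since the length and the total mass fix both scaling parameters, we arrive at Barcilon's uniqueness statement without any smoothness assumption.

\begin{corollary}
If two classical beams have the same length, the same total mass, and the same free, pinned and sliding spectra, then their densities and their rigidities agree almost everywhere.
\end{corollary}

\end{document}
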